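\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\up}{\underline{p}}

\begin{document}

\title[The range of dynamical degrees on cubics]{On the range of the dynamical degrees of reflections on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every log-concave triple is, up to a bounded factor, the triple of dynamical degrees of a composition of reflections in points on a general cubic fourfold. If all birational self-maps are allowed, the same holds on every smooth cubic of dimension at least three. In particular, there is no bound on the ratios of the logarithms of the dynamical degrees which holds on a cubic and fails on projective space.
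\end{abstract}

\maketitle

\section{Introduction}

A birational self-map $g$ of a smooth complex projective $n$-fold $Y$ has dynamical degrees $\lambda_k(g)$, which record how fast subvarieties of codimension $k$ grow under iteration. The set $\Lambda(Y)$ of all tuples $\lambda(g)=(\lambda_1(g),\dots,\lambda_{n-1}(g))$ is a birational invariant, the \emph{dynamical spectrum}. Each of its elements $(a_1,\dots,a_{n-1})$ is \emph{log-concave}, by which we mean that the $a_k$ are positive and
\[
a_k^2\ge a_{k-1}a_{k+1}\quad (0<k<n),\qquad\text{where } a_0=a_n=1 .
\]

B\"ohning, Graf von Bothmer and Sosna \cite{BBS1} proposed to distinguish a very general cubic fourfold $X$ from $\PP^4$ by finding further restrictions on $\Lambda(X)$. They studied the subgroup $\Bir_0(X)\subset\Bir(X)$ generated by the reflections $\sigma_p$ in points $p\in X$. Their main theorem gives $\lambda=(2^N,2^N,2^N)$ for $N\ge3$ very general points, and it gives $\lambda_1=\lambda_3$ for two configurations of three points, leaving $\lambda_2$ open. They expected, without proof, that $\lambda_1\ne\lambda_2$ for two points on a line together with $N$ general points. As a main question they asked for bounds on how far apart the three degrees can be. The sequel \cite{BBS2} continues the search for inequalities and proves $\lambda_1=\lambda_2$ for compositions of reflections under genericity assumptions. The irrationality of a very general cubic fourfold has since been proved by other means \cite{KKPY}, see also \cite{Gue}, but those methods do not describe $\Lambda(X)$.

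Here we determine which tuples occur, up to a bounded factor.

\begin{theorem}\label{tMain}
Let $X\subset\PP^{n+1}$ be a smooth cubic hypersurface, $n\ge3$.
\begin{itemize}
\item[(1)] [See Theorem \ref{tFourfold}]
Suppose that $n=4$ and that $X$ is general. There is a constant $C$ such that for every log-concave triple $(a_1,a_2,a_3)$ some composition $g$ of reflections in points of $X$ satisfies
\[
C^{-1}a_k\le\lambda_k(g)\le Ca_k\quad\text{for all }k.
\]
\item[(2)] [See Theorem \ref{tAll}]
For every $n$ and $X$, the same holds for all log-concave tuples $(a_1,\dots,a_{n-1})$ with $g\in\Bir(X)$. One can take $C=1+\varepsilon$ if all ratios $a_k^2/(a_{k-1}a_{k+1})$ exceed a bound depending on $X$ and $\varepsilon$.
\item[(3)] [See Theorem \ref{tGeneral}]
For $f\in\Bir(X)$, very general points $p_1,\dots,p_N$ and $0<k<n$,
\[
\lambda_k(\sigma_{p_N}\cdots\sigma_{p_1}f)=(1+o(1))\,2^Nd_k(f)\qquad(N\to\infty),
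\]
uniformly in $f$. Here $d_k(f)$ is the $k$-th degree of $f$, normalised by $d_k(\mathrm{id})=1$.
\end{itemize}
\end{theorem}

It follows that any inequality $\prod\lambda_k^{c_k}\le\mathrm{const}$ valid on $\Bir(X)$ is a consequence of log-concavity, and so holds on $\PP^n$. On a general cubic fourfold this is already true for $\Bir_0(X)$. For instance, the ratio $\max\{\log\lambda_2/\log\lambda_1,\log\lambda_2/\log\lambda_3\}$ suggested in \cite{BBS1} takes values on $\Bir_0(X)$ that are dense in the whole possible interval $[1,2]$.

We also treat the examples left open in \cite{BBS1}. Two points on a line and $N$ very general points give $\lambda=(1+o(1))\,2^N(3,4,3)$, which confirms the expectation above for large $N$ (Corollary \ref{cLine}). For three points, $\lambda_2$ always equals $\lambda_1$ (Proposition \ref{pPlane}).

Some error term in (1) and (2) is unavoidable, since $\Lambda(X)$ is countable \cite{Ure}. We do not decide whether $\Lambda(X)=\Lambda(\PP^n)$ as sets. In particular, the theorem does not exclude arithmetic differences between the two spectra.

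The proofs first construct maps whose degrees $d_k$ lie near the extremal rays of the log-concave cone, and then combine them by means of very general reflections. For $\Bir_0(X)$ one ray needs a separate, periodic construction. The passage from degrees to dynamical degrees follows Xie's method of recursive inequalities \cite{Xie}.

\smallskip
\noindent\textbf{Conventions.} We work over $\CC$. Throughout, $X$ is a smooth cubic of dimension $n\ge3$ with hyperplane class $H$. The graph of $f$ is $\Gamma_f$, and $\pi_\Pi$ is the projection from a linear space $\Pi$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $X$ and on auxiliary data fixed beforehand, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Preliminaries}

For $f\in\Bir(X)$ put $d_k(f)=\frac13(f^*H)^k\cdot H^{n-k}$, computed on a resolution of $f$. Then $\lambda_k(f)=\lim d_k(f^m)^{1/m}$, and this limit is invariant under conjugation \cite{DS,Dang}. The tuples $d(f)=(d_1(f),\dots,d_{n-1}(f))$ and $\lambda(f)$ are log-concave, and passing to $f^{-1}$ reverses both. As $H$ generates $\mathrm{Pic}(X)$, the number $d_1(f)$ is the least degree of forms defining $f$.

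We will use the following known facts.
\begin{itemize}
\item[(F1)] If $A,B$ are nef on a projective variety of dimension $r$ and $A$ is big, then $r\frac{A^{r-1}B}{A^r}A-B$ is pseudoeffective (Siu's inequality, \cite[Thm.\ 2.2.15]{Laz}).
\item[(F2)] Nef classes on a projective $n$-fold satisfy \cite[Sect.\ 3.2]{JL}
\[
A^n\,(B_1\cdots B_kC_1\cdots C_{n-k})\le\tbinom nk(A^{n-k}B_1\cdots B_k)(A^kC_1\cdots C_{n-k}).
\]
Hence $d_k(fg)\le\binom nk d_k(f)d_k(g)$ and $\lambda_k(f)\le\binom nk d_k(f)$.
\item[(F3)] The operator $f^*$ defined by $\Gamma_f$ on the space $N^k(X)$ of real numerical classes of codimension $k$ has norm $\lesssim d_k(f)$ \cite{Dang}.
\item[(F4)] The degree $d_k$ is Zariski lower semicontinuous in a family of birational maps over a smooth base \cite[Lem.\ 3.2]{BBS2}.
\item[(F5)] On a smooth projective $r$-fold, the number of isolated intersection points of $r$ members of base point free linear systems is at most their intersection number. Indeed, such points persist when the members are moved.
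\end{itemize}

The next proposition shows that a map which loses little degree in its second iterate loses little in every later step. It is a variant of the lower bounds in \cite{Xie}, and the idea of deriving a three-term inequality from (F1) is taken from there.

\begin{proposition}\label{pTwoSteps}
For $\eta>0$ there is $C=C(\eta,n)$ with the following property. Let $f\in\Bir(X)$ and $1\le j\le n$, and suppose that $d_k(f^2)\ge\eta\,d_k(f)^2$ for $k\le j$. If $j<n$, suppose also that $d_j(f)^2\ge Cd_{j-1}(f)d_{j+1}(f)$. Then $\lambda_k(f)\ge d_k(f)/C$ for $k\le j$.
\end{proposition}

\begin{proof}
Write $d_k=d_k(f)$, $\mu_k=d_k/d_{k-1}$ and $H_i=(f^i)^*H$. We view finitely many $H_i$ at a time as nef classes on a common resolution. Note that $\mu_1\ge\dots\ge\mu_n$.

\textbf{Step 1.} Fix $1\le k\le\min(j,n-1)$, and put $s=\mu_k\mu_{k+1}$ and $w_a=d_as^{-a/2}$. By log-concavity, $w_a\le w_k\sqrt{\mu_{k+1}/\mu_k}$ for $a\ne k$. The class $A=H_2+sH_0$ has $A^n\ge3s^{n-k}d_k(f^2)\ge3\eta s^nw_k^2$. By (F2), $H_2^aH_1H_0^{n-1-a}\le3\binom na d_ad_{a+1}$. Therefore, with constants depending only on $n$,
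\[
A^{n-1}H_1\lesssim s^{n-1/2}\sum_{a=0}^{n-1}w_aw_{a+1}\lesssim s^nw_k^2/\mu_k .
\]
Apply (F1) and pull back by $f^{i-1}$. We obtain $c=c(\eta,n)\ge n$ such that
\begin{equation}\label{eRec}
c(H_{i+1}+sH_{i-1})-\mu_kH_i\quad\text{is pseudoeffective for all }i\ge1.
\end{equation}

\textbf{Step 2.} Suppose in addition that $\mu_k\ge4c^2\mu_{k+1}$. Fix $m$ and put $u_i=H_iH_m^{k-1}H_0^{n-k}$. We claim that $u_i\ge\frac{\mu_k}{2c}u_{i-1}$ for $i\ge1$. On the intersection of $n-k$ general members of $|H_0|$, the class $H_1-\frac{\mu_k}{k}H_0$ is pseudoeffective by (F1). This gives the case $i=1$. If the claim holds for $i$, then \eqref{eRec} gives
\[
u_{i+1}\ge\frac{\mu_k}{c}u_i-su_{i-1}\ge\Big(\frac{\mu_k}{c}-2c\mu_{k+1}\Big)u_i\ge\frac{\mu_k}{2c}u_i .
\]
Since $u_m/u_0=d_k(f^m)/d_{k-1}(f^m)$, we conclude that
\begin{equation}\label{eSlope}
\lambda_k(f)/\lambda_{k-1}(f)\ge\mu_k/(2c).
\end{equation}
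This also holds for $k=n$, because $\lambda_{n-1}(f)\le nd_{n-1}$.

\textbf{Step 3.} Take $C=(2c)^{2n^2}$. Given $k\le j$, let $l\ge k$ be the least index with $l=n$ or $\mu_l\ge4c^2\mu_{l+1}$. Then $l\le j$, and by \eqref{eSlope}
\[
\lambda_k/\lambda_{k-1}\ge\lambda_l/\lambda_{l-1}\ge\mu_l/(2c)\ge\mu_k/(2c)^{2n}.
\]
Multiplying these inequalities finishes the proof.
\end{proof}

Our lower bounds for degrees will reduce to linear algebra in one tangent space.

\begin{definition}\label{dAdm}
A \emph{shear} of a vector space $T$ is a pair $(e,\varphi)\in T\times T^*$ with $\varphi(e)=0$. If $U\subset T$ is a subspace with $\varphi|_U\ne0$ and $e\notin U$, the shear \emph{carries} $U$ to $(U\cap\ker\varphi)\oplus\CC e$. A linear automorphism carries any $U$ to its image. A sequence of $l$ shears and automorphisms is \emph{$k$-admissible} if there are $k$-dimensional subspaces $U_0,\dots,U_l$ such that the $r$-th term carries $U_{r-1}$ to $U_r$.
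\end{definition}

\begin{lemma}\label{lLinear}
For a $k$-admissible sequence and a complement $U'$ of $U_l$, consider the following linear conditions on $v_0,\dots,v_l\in T$. We require $v_0\in U_0$ and $v_l\in U'$. If the $r$-th term is an automorphism, it has to map $v_{r-1}$ to $v_r$. If it is a shear $(e,\varphi)$, we require $\varphi(v_{r-1})=0$ and $v_r-v_{r-1}\in\CC e$. Then all $v_r$ vanish.
\end{lemma}

\begin{proof}
By induction $v_r\in U_r$, so $v_l=0$. If $v_r=0$, then $v_{r-1}=0$; for a shear this holds because $U_{r-1}\cap\CC e=0$.
\end{proof}

\section{Geometry of reflections}\label{sGeometry}

Let $F$ be the equation of $X$, viewed also as a symmetric trilinear form, and let $\TT_p=\{F(\cdot,p,p)=0\}$ be the tangent hyperplane at $p$. The reflection in $p$ is
\begin{equation}\label{eSigma}
\sigma_p(x)=F(x,p,p)\,x-F(x,x,p)\,p .
\end{equation}
It is a biregular involution of $X\setminus\TT_p$, and $\sigma_p(x)=\sigma_x(p)$ as points of $X$. The right hand side of \eqref{eSigma} vanishes only on the union $S(p)$ of the lines in $X$ through $p$.

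In suitable coordinates $X\cap\TT_p$ has an equation $\xi_0q+c=0$, where $q$ and $c$ do not involve $\xi_0$. This hyperplane section is integral. So either $q=0$, and $p$ is called an \emph{Eckardt point}, or the lines through $p$ form a complete intersection $\{q=c=0\}\subset\PP^{n-1}$ of dimension $n-3$. There are finitely many Eckardt points, because the Gauss map is finite and its differential vanishes at them. If $p$ is not an Eckardt point, the quadric $F(p,\cdot,\cdot)$ has rank at least $3$, so it cuts out a prime divisor on $X$.

\begin{lemma}\label{lClass}
Let $0<k<n$, and let $P(\alpha)=\frac13(\alpha\cdot H^{n-k})H^k$ be the projector of $N^k(X)$ onto $\RR H^k$. If $p$ is not an Eckardt point, then $\sigma_p^*=2P-(1-P)$.
\end{lemma}

\begin{proof}
On $X'=\mathrm{Bl}_pX$ the projection from $p$ is a morphism to $\PP^n$ of degree two. Its positive-dimensional fibres are the lines through $p$, and they contribute a set of dimension $n-1$ to $X'\times_{\PP^n}X'$. Hence the diagonal of $\PP^n$ pulls back to the sum of the diagonal of $X'$ and the graph of $\sigma_p$. Pushing forward to $X\times X$ gives $\alpha+\sigma_p^*\alpha=(\alpha\cdot H^{n-k})H^k$.
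\end{proof}

Reflections were used to move points of $X$ in \cite{KZ}. We need to move several points independently.

\begin{lemma}\label{lTransitive}
Let $x_1,\dots,x_M\in X$ be distinct and let $r\ge nM$. Then the rational map $X^r\dasharrow X^M$, $(p_1,\dots,p_r)\mapsto(\sigma_{p_r}\cdots\sigma_{p_1}(x_a))_a$, is dominant.
\end{lemma}

\begin{proof}
Let $O_j$ be the closure of the image for $j\ge1$ reflections. It is irreducible and dominates each factor, and its general point has distinct entries. For general $p$ we have $\sigma_p(O_j)\subset O_{j+1}$, so $\dim O_j$ is non-decreasing. It suffices to show that $\dim O_j=\dim O_{j+1}$ forces $O_j=X^M$.

In that case $\sigma_q\sigma_p$ preserves $O_j$ for general $p$ and all $q$ near $p$. Differentiate at $q=p$ in a direction $v\in\TT_p$. By \eqref{eSigma} we get the vector field
\[
x\longmapsto\frac{F(x,x,p)\,v-F(x,x,v)\,p}{F(x,p,p)}\pmod x,
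\]
which, acting diagonally, is tangent to $O_j$.

Let $(\omega_a)$ be a conormal vector to $O_j$ at a general point $(z_a)$. We represent $\omega_a$ by a linear form vanishing at $z_a$, determined modulo $\beta_a=F(z_a,z_a,\cdot)$. Then
\[
\sum_a\frac{\beta_a(p)\omega_a(v)-\omega_a(p)\beta_a(v)}{F(z_a,p,p)}=0
\]
for general $p$ and all $v\in\TT_p$. The denominators define distinct prime divisors in the variable $p$. Thus the $a$-th numerator vanishes for all $v\in\TT_p$ when $p$ lies on the $a$-th divisor. If $\omega_a$ and $\beta_a$ were independent, this could happen only where $\omega_a(p)=\beta_a(p)=0$ or where $\TT_p$ lies in the pencil they span. These loci have dimension $n-2$ and at most $1$, respectively. So the conormal vector is zero.
\end{proof}

Next let $L\subset X$ be a line. Choose coordinates $x=(v,y)\in\CC^2\times\CC^n$ with $L=\{y=0\}$, and write
\[
F=Q_y(v)+\ell_y(v)+c(y),
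\]
where $Q_y$ is quadratic in $v$ and linear in $y$, and $\ell_y$ is linear in $v$. The general fibre of $\pi_L$ is a smooth conic. For $p\in L$ we have $\TT_p=\{Q_y(p)=0\}$. Hence the forms $Q_y$ have no common zero, and a general one has two distinct zeros $\alpha,\beta\in L$. The linear space
\[
\Pi_L=\bigcap_{p\in L}\TT_p
\]
has codimension $2$ or $3$, and $\pi_{\Pi_L}$ is the map $x\mapsto[Q_y]$.

Let $v_0(y)$ be the centre of the affine conic over $y$. For $p\in L$, the map $\sigma_p$ fixes $y$ and acts on $v-v_0(y)$ as the $Q_y$-orthogonal reflection along the vector $p$. In coordinates $(v_1,v_2)$ centred at $v_0(y)$ with $Q_y=v_1v_2$, the map $\sigma_q\sigma_p$ for $p,q\in L$ is therefore
\begin{equation}\label{eTwist}
(v_1,v_2)\longmapsto(sv_1,s^{-1}v_2),\qquad s=\frac{(p-\beta)(q-\alpha)}{(p-\alpha)(q-\beta)} .
\end{equation}

\begin{lemma}\label{lUpper}
Let $u$ be a composition of $2D$ reflections in points of $L$, $D\ge1$. Then $d_k(u)\lesssim D$ for all $k$. If $g\in\Bir(X)$ satisfies $\pi_{\Pi_L}\circ g=\pi_{\Pi_L}$, then $d_1(ug)\lesssim D+d_1(g)$.
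\end{lemma}

\begin{proof}
We have $u(v,y)=(v_0(y)+M(v-v_0(y)),y)$, where the entries of the matrix $M$ are quotients of forms of degree $2D$ in $Q_y$ with a common denominator. Since $M\circ g=M$, substitution gives the second assertion. In particular $u$ is given by forms $u_i$ of degree $\lesssim D$. Let $W\subset X\times X$ be the closure of the set of pairs $(x,x')$ on the same general conic; it is irreducible of dimension $n+1$. The graph of $u$ is a component of a divisor $x_i'u_j(x)=x_j'u_i(x)$ on $W$, which gives the first assertion.
\end{proof}

The hypothesis on $g$ holds whenever $g$ is a composition of reflections in points of $\Pi_L$.

\section{Composing with very general reflections}

Call $(x,y)\in\Gamma_f$ \emph{regular} if $f$ is a local isomorphism at $x$. In that case $(x,y)$ is the only point of $\Gamma_f$ over $x$, and the only one over $y$. The irregular points form a closed set of dimension at most $n-1$.

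We count dimensions by transcendence degrees. Fix a countable algebraically closed field $K\subset\CC$ over which $X$ and the given maps $f,g$ are defined. For tuples of complex points $a,b$, let $\dim(a/b)$ be the transcendence degree of $K(a,b)$ over $K(b)$, and let $\dim(a)$ be that of $K(a)$ over $K$. A tuple $a\in X^r$ is \emph{generic over $b$} if $\dim(a/b)=nr$. A very general tuple is generic over $K$.

\begin{lemma}\label{lStep}
Let $\dim(p)=n$ and $(x,y)\in\Gamma_{\sigma_p}$. Then $\dim(p,y/x)\le n$, and the inequality is strict if $(x,y)$ is irregular.
\end{lemma}

\begin{proof}
If $x\notin S(p)$, then $y$ is rational over $x,p$, so $\dim(p,y/x)\le n$. Equality means that $p$ is generic over $x$. Then $x\notin\TT_p$, and $(x,y)$ is regular.

If $x=p$, then $y\in X\cap\TT_p$, which has dimension $n-1$.

Otherwise $x$ and $p$ span a line in $X$, and $y$ lies on it. Eckardt points are defined over $K$ and $p\in\TT_x$, so $x$ is not one of them. Hence $\dim(p,y/x)\le(n-3)+2$.
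\end{proof}

\begin{proposition}\label{pChains}
Let $f,g\in\Bir(X)$, $M\ge1$ and $N\ge(nM+1)^3$. Let $\up=(p_1,\dots,p_N)$ be very general and put $h=\sigma_{p_N}\cdots\sigma_{p_1}$. Then on $N^k(X)$, $0<k<n$,
\[
\big(g(hf)^M\big)^*=\Big(f^*\big(2^NP+(-1)^N(1-P)\big)\Big)^Mg^* .
\]
\end{proposition}

\begin{proof}
Regard $g(hf)^M$ as a word in the letters $f,\sigma_{p_i},g$. A \emph{chain} is a sequence of points of $X$ whose consecutive pairs, called \emph{steps}, lie in the graphs of the successive letters. We will show that
\begin{equation}\label{eChain}
\dim(\text{chain}/\up)\le n-1\quad\text{for every chain with an irregular step.}
\end{equation}
Granting this, the pull-backs of the graphs to the product of copies of $X$ meet properly. They meet in a single component, the closure of the set of regular chains, and transversally along those chains. So the composition of the correspondences is the graph of the composite map, and Lemma \ref{lClass} gives the formula.

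The difficulty in \eqref{eChain} is that each $p_i$ is used $M$ times. We call the $M$ passages of the chain through $h$ its \emph{strands}, and we put $r=nM$.

\textbf{Step 1.} If a strand has $b$ irregular steps, Lemma \ref{lStep} gives
\[
nN=\dim(\up)\le\dim(\up,\text{strand})\le n+nN-b.
\]
So $b\le n$. By the bound on $N$, there are $(nM+1)r$ consecutive indices $i$ at which all strands are regular. Divide the corresponding centres into $nM+1$ consecutive blocks $\up_1,\up_2,\dots$ of length $r$. Let $y\in X^M$ consist of the points at which the strands enter the first block. Then
\[
\sum_j\dim(\up_j/y,\up_1,\dots,\up_{j-1})\ge(nM+1)nr-nM,
\]
so one summand equals $nr$. Call this block $\up''$, and call the remaining $N-r$ centres $\up'$.

The \emph{entry points} of the strands into this block are rational over $y$ and the earlier blocks, so $\up''$ is generic over them. If $m$ strands have distinct entry points, Lemma \ref{lTransitive} shows that their \emph{exit points} are generic over their entry points. Therefore
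\begin{equation}\label{eBlock}
\dim(\up''/\text{their entry and exit points})=nr-nm .
\end{equation}

\textbf{Step 2.} Deleting the steps of this block from all strands cuts the chain into pieces $E_0,\dots,E_M$. Each piece contains exactly one step belonging to $f$ or $g$, and uses each centre in $\up'$ at most once. Start from that step and add the other steps one by one, using Lemma \ref{lStep} and the symmetry of $\Gamma_{\sigma_p}$. We find $\dim(E_a/\up')\le n$, with strict inequality if $E_a$ has an irregular step.

Let $\mathcal E$ be a set of $e$ pieces containing the entry and exit points of $m$ strands whose entry points are distinct. By \eqref{eBlock},
\begin{equation}\label{eCount}
\dim(\mathcal E/\up)=\dim(\mathcal E/\up')+\dim(\up''/\mathcal E,\up')-nr\le n(e-m),
\end{equation}
with strict inequality if $\mathcal E$ has an irregular step.

\textbf{Step 3.} If all entry points are distinct, take $e=M+1$ and $m=M$. The chain is rational over its pieces and $\up$, so \eqref{eChain} follows.

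Otherwise choose strands $a<b$ with the same entry point and with $b-a$ minimal. Apply \eqref{eCount} to the pieces $E_a,\dots,E_{b-1}$ and the strands $a,\dots,b-1$, so that $e=m$. The closed loop between the two entry points is then algebraic over $K(\up)$, and all its steps are regular. A regular step is determined by either of its ends. Hence the chain runs around this loop, forwards and backwards, except for its last step. The last point lies in a fibre of $\Gamma_g\to X$, of dimension at most $n-1$. This proves \eqref{eChain}.
\end{proof}

\begin{theorem}\label{tGeneral}
For $\varepsilon>0$ there is $N_0=N_0(X,\varepsilon)$ with the following property. Let $f,g\in\Bir(X)$, and let $h$ be the composition of the reflections in $N\ge N_0$ very general points. Then, for $0<k<n$,
\[
\left|\log\frac{d_k(ghf)}{2^Nd_k(g)d_k(f)}\right|\le\varepsilon,\qquad
\left|\log\frac{\lambda_k(hf)}{2^Nd_k(f)}\right|\le\varepsilon .
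\]
\end{theorem}

\begin{proof}
Expanding the formula in Proposition \ref{pChains} and using (F3), we get
\[
d_k\big(g(hf)^M\big)=\big(2^Nd_k(f)\big)^Md_k(g)\big(1+O(2^{-N})\big),
\]
with a constant depending only on $X$ and $M$. The case $M=1$ is the first assertion.

Now take $g=\mathrm{id}$ and use the exponents $M$ and $2M$. For $N$ large in terms of $X$ and $M$, the map $(hf)^M$ satisfies the hypothesis of Proposition \ref{pTwoSteps} with $j=n$ and $\eta=\frac12$. Together with (F2), this bounds $\big(\lambda_k(hf)/(2^Nd_k(f))\big)^M$ above and below by positive constants depending only on $n$. It remains to choose $M$ large in terms of $\varepsilon$.
\end{proof}

\begin{corollary}\label{cLine}
Let $X$ be a smooth cubic fourfold containing no plane, and let $p\ne q$ lie on a line $L\subset X$. For very general $p_1,\dots,p_N$,
\[
\lambda(\sigma_{p_N}\cdots\sigma_{p_1}\sigma_q\sigma_p)=(1+o(1))\,2^N(3,4,3)\qquad(N\to\infty).
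\]
\end{corollary}

\begin{proof}
We have to show that $d(\sigma_q\sigma_p)=(3,4,3)$. Since $X$ contains no plane, it has no Eckardt point.

The quartics obtained by composing \eqref{eSigma} have no common divisor off $\TT_p$. They are divisible by $F(x,p,p)$, and on $\TT_p$ the quotient is
\[
-F(x,x,p)\big(F(x,q,q)\,p-2F(x,p,q)\,q\big).
\]
This is not identically zero on $X\cap\TT_p$, because $\Pi_L\ne\TT_p$. So $d_1=3$, and by symmetry $d_3=3$.

For $d_2$, consider the triples $(x,y,z)$ with $(x,y)\in\Gamma_{\sigma_p}$ and $(y,z)\in\Gamma_{\sigma_q}$. The surfaces $S(p)$ and $S(q)$ have no common component, for it would be a plane. Hence the triples with $y\in(S(p)\cup S(q))\setminus\{p,q\}$ form a set of dimension at most $3$. The composition of the two correspondences is therefore the graph of $\sigma_q\sigma_p$ plus multiples of $(X\cap\TT_p)\times L$ and $L\times(X\cap\TT_q)$, which come from $y=p$ and $y=q$. These products act as zero on $N^2(X)$, so $d_2=4$ by Lemma \ref{lClass}.
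\end{proof}

For $N=1$ the three degrees are equal, by the following direct consequence of the product formula of Dinh and Nguy\^en.

\begin{proposition}\label{pPlane}
If $g$ is a composition of reflections in points of a plane $\Pi$, then $\lambda_1(g)=\dots=\lambda_{n-1}(g)$. In particular, in cases (2) and (3) of \cite[Thm.\ 1.1]{BBS1} one has $\lambda_2=\frac{5+\sqrt{33}}2$ and $\lambda_2=2+\sqrt5$, respectively.
\end{proposition}

\begin{proof}
The map $g$ induces the identity on the base of $\pi_\Pi\colon X\dasharrow\PP^{n-2}$, and its relative dynamical degrees are $(1,\lambda,1)$ for some $\lambda\ge1$. By \cite[Thm.\ 1.1]{DN}, $\lambda_k(g)$ is the largest of the relative degrees whose index lies between $k-n+2$ and $k$. For $0<k<n$ this is $\lambda$.
\end{proof}

\section{Reflections with moving centres}

The logarithms of the log-concave tuples form a simplicial cone $\mathcal K\subset\RR^{n-1}$. It is generated by the vectors
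\[
\rho_j=\big(\min\{k(n-j),\,j(n-k)\}\big)_{0<k<n},\qquad 0<j<n,
\]
and the coefficient of $\rho_j$ in $(\log a_k)_k$ is $\frac1n\log\big(a_j^2/(a_{j-1}a_{j+1})\big)$. We now construct maps whose degrees follow each $\rho_j$.

The lines through a general point $o\in X$ are free, so they form a smooth complete intersection of type $(2,3)$ in $\PP^{n-1}$, which spans $\PP^{n-1}$. Choose $n$ of them, $L_1,\dots,L_n$, with independent directions. Then $\pi_o$ has affine coordinates $z_1,\dots,z_n$, with $\TT_o$ at infinity, such that $\pi_{L_j}=(z_i)_{i\ne j}$.

A \emph{move of type $(i,j)$ and degree $D$}, for $i\ne j$ and $D\ge1$, is a map
\[
x\longmapsto\sigma_{R(z_i(x))}(x),
\]
where $R\colon\PP^1\to L_j$ is a general morphism of degree $D$. It preserves all the coordinates except $z_j$, so it is a birational involution.

The type $(i,j)$ \emph{applies} to a subset $I\subset\{1,\dots,n\}$ if $i\in I$ and $j\notin I$, and it then replaces $i$ by $j$. A sequence of types applies to $I$ if its terms apply in succession.

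\begin{lemma}\label{lPolynomial}
Fix types $(i_r,j_r)$, $1\le r\le l$, and let $f=u_l\cdots u_1$, where $u_r$ is a move of type $(i_r,j_r)$ and degree $D_r$. Then $d_k(f)$ is a polynomial in $D_1,\dots,D_l$ with non-negative coefficients. If the sequence of types applies to a set with $k$ elements, the monomial $D_1\cdots D_l$ occurs in it.
\end{lemma}

\begin{proof}
On $Z=X\times L_{j_1}\times\dots\times L_{j_l}$, with points $(x_0,s_1,\dots,s_l)$, define rational maps $x_r=\sigma_{s_r}(x_{r-1})$. Let $Z^\circ$ be the open set where all these formulas and all $z_{i_r}(x_{r-1})$ are defined. Resolve these maps by a smooth model $\widetilde Z$ containing $Z^\circ$. Let $\zeta_r$ and $\kappa_r$ be the pull-backs of the class of a point under $z_{i_r}(x_{r-1})$ and $s_r$.

The equation $s_r=R_r(z_{i_r}(x_{r-1}))$ defines a general member of a base point free system of class $D_r\zeta_r+\kappa_r$. By Bertini's theorem these $l$ divisors meet transversally, and no component of the intersection avoids $Z^\circ$. So $x_0$ maps the intersection birationally to $X$, and $x_l=f(x_0)$ on it. Thus
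\[
3d_k(f)=(x_l^*H)^k(x_0^*H)^{n-k}\prod_r(D_r\zeta_r+\kappa_r),
\]
which proves the first assertion.

Let $x\in X$ be general and put $s_r=L_{j_r}\cap\TT_x$. At the point $(x,s_1,\dots,s_l)\in Z^\circ$ all $x_r$ equal $x$. The images $v_r$ of a tangent vector to $Z$ under $dx_r$ satisfy $v_r-v_{r-1}\in\CC\,\partial/\partial z_{j_r}$. They determine that tangent vector, because $s\mapsto\sigma_s(x)$ is an isomorphism from $L_{j_r}$ to the conic through $x$.

If the types apply to a set with $k$ elements, the sequence of shears $(\partial/\partial z_{j_r},dz_{i_r})$ is $k$-admissible, with coordinate subspaces as the $U_r$. Choose $n-k$ hyperplanes through $x$ cutting out $U_0$ in $T_xX$, and $k$ hyperplanes cutting out a complement of $U_l$. By Lemma \ref{lLinear}, their pull-backs under $x_0$ and $x_l$ and the fibres of the $z_{i_r}(x_{r-1})$ meet transversally at our point. By (F5) the coefficient of $D_1\cdots D_l$ is positive.
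\end{proof}

The right sequence of moves comes from the Euclidean algorithm.

\begin{lemma}\label{lEuclid}
Let $0\le k\le m\le n$. There are types with entries in $\{1,\dots,m\}$, and positive integer weights $w_r$ with sum $k(m-k)$, with the following properties. The sequence of types applies to a subset of $\{1,\dots,m\}$ with $k$ elements. For real $t\ge1$, the composition $f$ of moves of these types and of degrees $\lceil t^{w_r}\rceil$ satisfies
\[
d_1(f)\lesssim t^{m-k},\qquad d_1(f^{-1})\lesssim t^k .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $k=0$ or $k=m$ take the empty sequence. The reverse of a sequence defines $f^{-1}$ and applies to the complement in $\{1,\dots,m\}$ of the final subset. So we may assume $0<k\le m-k$.

Take the sequence for $(k,m-k)$, with composition $f'$ and initial subset $J\subset\{1,\dots,m-k\}$. Put in front of it $k$ types of weight $k$ which replace the elements of $I=\{m-k+1,\dots,m\}$ by those of $J$. The new sequence applies to $I$, and its total weight is $k^2+k(m-2k)=k(m-k)$.

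Write $f=f'u$, where $u$ is the composition of the $k$ new moves. Their centres $s_1(x),\dots,s_k(x)$ are given by forms of degree $\lceil t^k\rceil$. They depend only on the $z_i$ with $i\in I$, which all the moves in $f$ preserve. Hence
\[
u(x)=\sigma_{s_k(x)}\cdots\sigma_{s_1(x)}(x),\qquad
f^{-1}(x)=\sigma_{s_1(x)}\cdots\sigma_{s_k(x)}\big(f'^{-1}(x)\big).
\]
By \eqref{eSigma}, $d_1(u)\lesssim t^k$ and $d_1(f^{-1})\lesssim t^k+d_1(f'^{-1})\lesssim t^k$. Finally $d_1(f)\lesssim d_1(f')d_1(u)\lesssim t^{m-2k}t^k$.
\end{proof}

\begin{theorem}\label{tAll}
There is $C$ such that for every log-concave tuple $(a_k)$ some $g\in\Bir(X)$ has $C^{-1}a_k\le\lambda_k(g)\le Ca_k$ for all $k$. Given $\varepsilon>0$, one can take $C=1+\varepsilon$ for all tuples whose ratios $a_k^2/(a_{k-1}a_{k+1})$ all exceed a bound depending on $X$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Let $f_{j,t}$ be the map of Lemma \ref{lEuclid} for $(k,m)=(j,n)$. Its degrees satisfy $d_1\lesssim t^{n-j}$ and $d_{n-1}\lesssim t^j$, and Lemma \ref{lPolynomial} gives $d_j\gtrsim t^{j(n-j)}$. For $k\le j$, log-concavity gives $d_j^{k/j}\le d_k\le d_1^k$, so $d_k\asymp t^{k(n-j)}$. In the same way $d_k\asymp t^{j(n-k)}$ for $k\ge j$. Since $d_k$ is a polynomial with non-negative coefficients in the $\lceil t^{w_r}\rceil$, the vector
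\[
\log d(f_{j,t})-(\log t)\rho_j
\]
is bounded for $t\ge1$ and has a limit $b_j$ as $t\to\infty$.

Fix $\delta>0$ and $N=N_0(X,\delta)$. Put $g=h_{n-1}f_{n-1,t_{n-1}}\cdots h_1f_{1,t_1}$, where $h_1,h_2,\dots$ are successively chosen compositions of $N$ very general reflections. By Theorem \ref{tGeneral}, each entry of
\[
\log\lambda(g)-\sum_j\log d(f_{j,t_j})-b_0,\qquad b_0=(n-1)N\log2\cdot(1,\dots,1),
\]
has absolute value at most $n\delta$.

For the first assertion take $\delta=1$ and solve $\sum(\log t_j)\rho_j=\log a$. For the second take $\delta$ small and solve $\sum(\log t_j)\rho_j=\log a-b_0-\dots-b_{n-1}$. The hypothesis on the ratios makes all $t_j$ large.
\end{proof}

\section{Three lines on a cubic fourfold}

In this section $n=4$, and we only use reflections with fixed centres. The cone $\mathcal K$ is generated by $(1,2,3)$, $(1,2,1)$ and $(3,2,1)$.

\subsection{Lower bounds for degrees}

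Let $x\in X$ be general with respect to the finitely many lines and linear spaces under consideration. For a line $L\subset X$, let $e_L\in T_xX$ be a non-zero tangent vector to the conic of $\pi_L$ through $x$. For a linear space $\Pi$ of codimension at least two,
\begin{equation}\label{eKilled}
d\pi_\Pi(e_L)=0\iff L\subset\Pi .
\end{equation}
Indeed, if $L\not\subset\Pi$, then $L\not\subset\langle\Pi,x\rangle$, so $\pi_\Pi$ is not constant on the conic.

A \emph{twist along $L$} is a map $\sigma_q\sigma_p$ with $p,q\in L$ such that $x\notin\TT_p\cup\TT_q$ and such that the function $s$ in \eqref{eTwist} has $|s(x)|=1$. Its shear is $(e_L,\varphi)$ with $\varphi=d\log s$ at $x$. The form $\varphi$ factors through $d\pi_{\Pi_L}$. The inverse map is a twist with shear $(e_L,-\varphi)$.

\begin{lemma}\label{lChoice}
Given finitely many vectors of $T_xX$ outside $\ker d\pi_{\Pi_L}$, there is a twist along $L$ whose form $\varphi$ vanishes on none of them.
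\end{lemma}

\begin{proof}
Let $(\dot\alpha,\dot\beta)\ne0$ be the derivative of $(\alpha,\beta)$ along such a vector. The value of $d\log s$ on it is
\[
\dot\alpha\Big(\frac1{p-\alpha}-\frac1{q-\alpha}\Big)-\dot\beta\Big(\frac1{p-\beta}-\frac1{q-\beta}\Big),
\]
a non-zero rational function of $(p,q)$. The real hypersurface $|s(x)|=1$ is Zariski dense in $L\times L$.
\end{proof}

The following count is in the spirit of the anti-integrable limit of \cite{AA}.

\begin{lemma}\label{lLower}
Fix a finite sequence of twists $\tau_i$ and of reflections which are local isomorphisms fixing $x$. Suppose that the corresponding sequence of shears and differentials is $k$-admissible. Replace each $\tau_i$ by $\tau_i^{D_i}$, and let $f$ be the composition, with the first term acting first. Then $d_k(f)\gtrsim\prod D_i$ whenever all $D_i$ are sufficiently large.
\end{lemma}

\begin{proof}
For a twist $\tau$ along $L$, take local coordinates $(b,w)$ centred at $x$, where $b\in\CC^3$ comes from the base of $\pi_L$ and $w=\log(v_1/v_1(x))$. Write $s=\exp(2\pi\sqrt{-1}\,\theta(b))$; then $\nu=\theta(0)$ is real. By \eqref{eTwist}, $\tau^D$ is defined near $x$, and it maps $(b,w)$ to $(b',w')$ exactly when
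\begin{equation}\label{eSheet}
b'=b,\qquad\theta(b)=\frac jD+\frac{w'-w}{2\pi\sqrt{-1}\,D}
\end{equation}
for some integer $j$, which is then unique.

Let $l$ be the length of the sequence. Choose linear sections $Z,Z'$ of $X$ through $x$, of dimensions $k$ and $4-k$, tangent to $U_0$ and to a complement of $U_l$. Consider the following $4(l+1)$ equations for points $x_0,\dots,x_l$ near $x$. We require $x_0\in Z$ and $x_l\in Z'$, and consecutive points have to be related by the given reflection or by \eqref{eSheet} with $(j,D)=(j_i,D_i)$.

These equations depend holomorphically on the parameters $1/D_i$ and $j_i/D_i-\nu_i$. When the parameters vanish, $(x,\dots,x)$ is a solution, and it is non-degenerate by Lemma \ref{lLinear}. By the implicit function theorem there is $\delta>0$ such that a non-degenerate solution exists nearby whenever all parameters have absolute value less than $\delta$.

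For large $D_i$ this leaves at least $\prod(\delta D_i)$ choices of the integers $j_i$. Each gives an isolated point $x_0$ of $Z\cap f^{-1}(Z')$ at which $f$ is defined, and $x_0$ determines the $j_i$. Now apply (F5) on a resolution of $f$.
\end{proof}

\subsection{The configuration}

\begin{lemma}\label{lConfig}
A general cubic fourfold contains distinct lines $A,A',B$ with the following properties.
\begin{itemize}
\item[(1)] $\Pi=\Pi_A$ and $\Pi'=\Pi_{A'}$ have dimension three, and $\Pi\cap\Pi'=B$.
\item[(2)] $\Pi_B$ is a plane which does not contain $A$.
\item[(3)] $X\cap\Pi$ and $X\cap\Pi'$ are projectively equivalent to the cubic scroll $\xi_0^2\xi_2+\xi_1^2\xi_3=0$, with double lines $A$ and $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof the coordinates on $\PP^5$ are $x_1,x_2,x_3,y_1,y_2,y_3$. Consider the ten monomials in $\{x_1^2,x_1x_2,x_2^2\}\cdot\{x_1,x_2,x_3,y_1\}$, and the ten obtained from them by exchanging the letters $x$ and $y$. Let $V$ be spanned by all other cubic monomials. It contains
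\[
F_0=x_1^2y_2+x_2^2y_3+x_1x_3^2+y_1^2x_2+y_2^2x_3+y_1y_3^2,
\]
which is symmetric under the exchange.

We claim that $V$ and the linear multiples of the partial derivatives of $F_0$ span all cubics. We compute modulo $V$.
\begin{itemize}
\item Multiples of $\partial_{y_2}F_0=x_1^2+2y_2x_3$ give $x_1^2\cdot\{x_1,x_2,x_3,y_1\}$. By symmetry we also have $y_1^2y_3$.
\item Multiples of $\partial_{y_3}F_0=x_2^2+2y_1y_3$ then give $x_2^2\cdot\{x_1,x_2,x_3,y_1\}$.
\item Finally, $x_2\partial_{x_3}F_0\equiv2x_1x_2x_3$ and $x_1\partial_{y_1}F_0\equiv2x_1x_2y_1$.
\end{itemize}
The other ten monomials follow by symmetry. Thus the action map from $\mathrm{GL}_6\times V$ to the space of cubics is submersive at $(1,F_0)$, and we may assume that $F$ is a general element of $V$.

Put $\Pi=\{y_2=y_3=0\}$ and $A=\Pi\cap\{x_3=y_1=0\}$, and define $\Pi'$, $A'$ symmetrically. The line $B=\Pi\cap\Pi'$ lies in $X$. We have
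\[
F|_\Pi=x_1q_1(x_3,y_1)+x_2q_2(x_3,y_1)+c(x_3,y_1).
\]
This is singular along $A$, so $\Pi\subset\Pi_A$, and equality holds for dimension reasons. The quadrics $q_1,q_2$ have no common zero, since this is so for $F_0$. Their pencil is then spanned by two squares, and $c\in(q_1,q_2)$. This gives (3).

The space $\Pi_B$ is cut out by the coefficients of $x_1^2$, $x_1y_1$, $y_1^2$. For $F_0+x_1y_1x_3\in V$ these are $y_2,x_3,x_2$, which gives the open condition (2).
\end{proof}

Fix such lines and a general point $x$. Put $a=e_A$, $a'=e_{A'}$ and $b=e_B$.

\begin{lemma}\label{lData}
There are twists $\tau_A,\tau_{A'},\tau_B$ with shears $(a,\psi)$, $(a',\psi')$, $(b,\varphi)$, and reflections $\gamma,\gamma'$ in points of $\Pi,\Pi'$ which are local isomorphisms fixing $x$, such that:
\begin{itemize}
\item[(1)] $\psi,\psi',\varphi$ are independent, and their common kernel is $\CC b$;
\item[(2)] $a,b,d\gamma(b)$ are independent, and so are $a',b,d\gamma'(b)$;
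\item[(3)] $\varphi(a)$, $\varphi(d\gamma(a))$ and $\psi(d\gamma'(b))$ are non-zero.
\end{itemize}
Moreover, $\psi\circ d\gamma=\psi$ and $\psi'\circ d\gamma'=\psi'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lChoice} we may take $\psi$ and $\psi'$ to be non-zero multiples of $d\pi_\Pi$ and $d\pi_{\Pi'}$. They vanish on $b$, and the last assertion holds for any choice of $\gamma,\gamma'$.

The projection $\pi_B$ sends $\Pi,\Pi'$ to skew lines in $\PP^3$, and $\Pi_B$ to a point. The transversal to the two lines through the general point $\pi_B(x)$ misses that point. So $\psi,\psi'$ are independent, and some $v\in\ker\psi\cap\ker\psi'$ lies outside $\ker d\pi_{\Pi_B}$. The vector $a$ also lies outside this kernel, by \eqref{eKilled}. Choose $\tau_B$ with $\varphi(v)\varphi(a)\ne0$. This gives (1).

The dual variety of $X$ is a hypersurface, and by biduality it is not a cone. Hence $E=\Pi\cap\TT_x$ is a general plane in $\Pi$, and $E\cap X$ is an irreducible cubic curve. We regard vectors of $E$, modulo $x$, as tangent vectors at $x$; they fill out $\ker\psi$. Then $a$ and $b$ are the distinct points $A\cap E$ and $B\cap E$. We have $F(x,b,b)\ne0$, since the tangent line to the conic at $x$ is not contained in $X$.

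For $r\in E\cap X$ with $F(x,r,r)\ne0$, formula \eqref{eSigma} shows that $\gamma=\sigma_r$ fixes $x$ and that
\[
d\gamma(v)=v-2\,\frac{F(x,v,r)}{F(x,r,r)}\,r .
\]
So we need $r$ to avoid the line $\langle a,b\rangle$ and the zeros of
\[
F(x,r,r),\qquad F(x,b,r),\qquad\varphi(a)F(x,r,r)-2F(x,a,r)\varphi(r).
\]
These forms have degree at most two in $r$ and are non-zero at $r=b$. A general point of the cubic curve therefore works. The same argument in $\Pi'\cap\TT_x$ gives $\gamma'$. There the third form is replaced by $\psi(r)$, which is non-zero by (1).
\end{proof}

\begin{lemma}\label{lSequences}
Every finite segment of the periodic sequence with period
\[
\tau_B,\ \tau_A,\ \gamma,\ \tau_B,\ \tau_{A'},\ \gamma'
\]
is $2$-admissible. Every finite segment of the periodic sequence with period $\tau_A,\gamma,\tau_B,\gamma'$, or with period $\tau_B^{-1},\gamma',\gamma,\tau_A^{-1}$, is $1$-admissible.
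\end{lemma}

\begin{proof}
Start with $\langle a',b\rangle$. By Lemma \ref{lData}(2), $d\gamma'$ carries it to a complement $U$ of $\CC b$ in $\ker\psi'$. By Lemma \ref{lData}(1), $\varphi$ and $\psi$ are independent on $U$. So $(b,\varphi)$ carries $U$ to a plane $\langle v,b\rangle$ with $\psi(v)\ne0$. This plane meets $\ker\psi$ in $\CC b$, so $(a,\psi)$ carries it to $\langle a,b\rangle$. Symmetrically, $\gamma,\tau_B,\tau_{A'}$ carry $\langle a,b\rangle$ back to $\langle a',b\rangle$.

For the other two sequences, the successive lines are spanned by
\[
a,\ d\gamma(a),\ b,\ d\gamma'(b)\qquad\text{and}\qquad b,\ d\gamma'(b),\ d\gamma\,d\gamma'(b),\ a .
\]
The form of each shear is non-zero on the preceding line, by Lemma \ref{lData}(3) and $\psi\circ d\gamma=\psi$. For a line this implies the other condition in Definition \ref{dAdm}.
\end{proof}

\subsection{Determination of the dynamical degrees}

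\begin{proposition}\label{pRays}
For all large integers $D$ there are $f_1,f_2\in\Bir_0(X)$ with
\[
d(f_1)\asymp(D,D^2,D^2),\qquad d(f_2)\asymp(D,D^2,D^3).
\]
\end{proposition}

\begin{proof}
Take $f_1=\tau_A^D\tau_B^D$. As $B\subset\Pi_A$, Lemma \ref{lUpper} gives $d_1\lesssim D$, and with (F2) it gives $d_2,d_3\lesssim D^2$. The sequence $\tau_B,\tau_A$ is $2$-admissible, and $\tau_A^{-1},\tau_B^{-1}$ is $1$-admissible. Lemma \ref{lLower} gives $d_2(f_1)\gtrsim D^2$ and $d_3(f_1)=d_1(f_1^{-1})\gtrsim D^2$. Finally $d_1\ge\sqrt{d_2}$.

For $f_2$ we use three lines on the scroll $X\cap\Pi$:
\[
A=\{\xi_0=\xi_1=0\},\qquad L=\{\xi_1=\xi_2=0\},\qquad L'=\{\xi_2=\xi_3=0\}.
\]
The planes $\langle A,L\rangle$ and $\langle L,L'\rangle$ cut out the cycles $2A+L$ and $2L+L'$ on $X$. A plane through a line $\ell\subset X$ lies in $\Pi_\ell$ exactly when its section is singular along $\ell$. Hence
\[
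L,L'\subset\Pi_A,\qquad L'\subset\Pi_L,\qquad A\not\subset\Pi_L,\qquad L\not\subset\Pi_{L'} .
\]
By \eqref{eKilled} and Lemma \ref{lChoice} there are twists $\tau_L,\tau_{L'}$ such that $\tau_A^{-1},\tau_L^{-1},\tau_{L'}^{-1}$ is $1$-admissible. Put $f_2=\tau_A^D\tau_L^D\tau_{L'}^D$. Two applications of Lemma \ref{lUpper} give $d_1(f_2)\lesssim D$, and Lemma \ref{lLower} gives $d_3(f_2)=d_1(f_2^{-1})\gtrsim D^3$. We conclude by $d_3^{k/3}\le d_k\le d_1^k$.
\end{proof}

Near the ray $(1,2,1)$ we estimate the dynamical degrees directly.

\begin{proposition}\label{pPeriodic}
There is $t_0$ such that for all integers $t\ge t_0$ and $m,m'\ge1$ some $g\in\Bir_0(X)$ satisfies
\[
\log\lambda(g)=2\log t\cdot(1,2,1)+\log m\cdot(1,2,2)+\log m'\cdot(2,2,1)+O(1).
\]
\end{proposition}

\begin{proof}
Put $(D_1,D_2,D_3,D_4)=(tm,tmm',tm',t)$ and $\Delta=D_1D_2D_3D_4$. Let $u_1,\dots,u_4$ be compositions of $2D_1,\dots,2D_4$ reflections in general points of $B,A,B,A'$, respectively. Define
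\[
g=\gamma'(u_4u_3)\gamma(u_2u_1),\qquad
\bar g=u_1g^{-1}u_1^{-1}=(u_2^{-1}\gamma u_3^{-1})(u_4^{-1}\gamma'u_1^{-1}).
\]
We have to show that $\lambda(g)\asymp(D_2D_3,\Delta,D_1D_2)$.

\textbf{Step 1.} Since $B\subset\Pi\cap\Pi'$, Lemma \ref{lUpper} applies to each of the four brackets. With (F2) we get
\begin{gather*}
d_1(g)\lesssim(D_1+D_2)(D_3+D_4)\lesssim D_2D_3,\\
d_1(\bar g)\lesssim(D_2+D_3)(D_1+D_4)\lesssim D_1D_2,
\end{gather*}
and $d_k(g),d_k(\bar g)\lesssim\Delta$ for all $k$.

\textbf{Step 2.} By (F4), we obtain lower bounds for the degrees of $g^2$ and $\bar g^2$ by specialising the centres. Each $u_i$ can be specialised to the $D_i$-th power of the twist along its line from Lemma \ref{lData}. It can also be specialised to the identity, by making all its centres equal. We use Lemmas \ref{lLower} and \ref{lSequences}, with $t$ large.

Specialising all $u_i$ to powers of twists gives
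\[
d_2(g^2)\gtrsim\Delta^2,\qquad d_2(\bar g^2)=d_2(\bar g^{-2})\gtrsim\Delta^2 .
\]
Next specialise $g$ to $\gamma'\tau_B^{D_3}\gamma\tau_A^{D_2}$ by taking $u_1=u_4=\mathrm{id}$, and $\bar g$ to $\tau_A^{-D_2}\gamma\gamma'\tau_B^{-D_1}$ by taking $u_3=u_4=\mathrm{id}$. This gives
\[
d_1(g^2)\gtrsim(D_2D_3)^2,\qquad d_1(\bar g^2)\gtrsim(D_1D_2)^2 .
\]

\textbf{Step 3.} By (F2) and Step 2, the upper bounds for $d_1$ and $d_2$ in Step 1 are sharp up to constants. Thus both $f=g$ and $f=\bar g$ satisfy
\[
d_k(f^2)\ge\eta\,d_k(f)^2\quad(k=1,2),\qquad\frac{d_2(f)^2}{d_1(f)d_3(f)}\gtrsim t^2,
\]
with $\eta>0$ independent of $t,m,m'$. For large $t$, Proposition \ref{pTwoSteps} applies with $j=2$. Together with (F2) it gives $\lambda_1(g)\asymp D_2D_3$, $\lambda_2(g)\asymp\Delta$ and $\lambda_3(g)=\lambda_1(\bar g)\asymp D_1D_2$.
\end{proof}

\begin{theorem}\label{tFourfold}
Let $X$ be a general cubic fourfold. There is $C$ such that for every log-concave triple $(a_1,a_2,a_3)$ some $g\in\Bir_0(X)$ has $C^{-1}a_k\le\lambda_k(g)\le Ca_k$ for $k=1,2,3$.
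\end{theorem}

\begin{proof}
The cone $\mathcal K$ is the union of the cone generated by $(1,2,1)$, $(1,2,2)$, $(2,2,1)$ and the cone generated by $(1,2,2)$, $(1,2,3)$, $(2,2,1)$, $(3,2,1)$. Rounding a real parameter $\ge1$ up to an integer above a fixed threshold changes its logarithm by a bounded amount. So Proposition \ref{pPeriodic} covers the first cone.

If $\log a$ lies in the second cone, it differs by a bounded vector from a sum of four vectors $\log d(f)$, where each $f$ is a map from Proposition \ref{pRays} or its inverse. Compose these four maps, following each by $N_0(X,1)$ very general reflections. The result $g$ lies in $\Bir_0(X)$, and $\log\lambda(g)-\log a$ is bounded by Theorem \ref{tGeneral}.
\end{proof}

\end{document}
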